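# Motivic and topological bifurcation sets of rational functions in at most four variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f=P/Q$ be a complex rational function in $d$ variables and $x$ a common zero of $P$ and $Q$. For $d=2$ and isolated singularities, Cassou-Noguès and Raibaut showed that the topological and motivic bifurcation sets of $f$ at $x$ coincide. We prove this equality for $d\le 4$, and in every dimension for isolated singularities of corank at most three. For $d\le4$ we also obtain a comparison with no hypothesis on the singularities: a value is typical at all indeterminacy points near $x$ if and only if its fiber is nonsingular near $x$ and the motivic Milnor fibers vanish at these points. Both conditions are equivalent to the existence of a simultaneous resolution, which we construct using Hodge modules and the minimal model program.

## Introduction

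Let $P,Q\in\mathbb C[x_1,\dots,x_d]$ be non-proportional, $f=P/Q$ and $I=\{P=Q=0\}$. Two finite subsets of $\mathbb P^1$ are attached to a point $x\in I$. The topological bifurcation set $\mathscr B^{\rm top}_{f,x}$ of Gusein-Zade, Luengo and Melle-Hernández [GZLM] consists of the values over which the germ of $f$ is not a trivial fibration. The motivic bifurcation set $\mathscr B^{\rm mot}_{f,x}$ of Raibaut [Rai] consists of the values $c$ whose motivic Milnor fiber $S_{f,x,c}$ is nonzero (see also [NT], and [FR] for the analogue at infinity).

Using the Newton algorithm, Cassou-Noguès and Raibaut [CR, §4] proved that the two sets are equal when $d=2$, the polynomials are coprime, and all members of the pencil have at most isolated singularities at $x$. For isolated singularities, the inclusion $\mathscr B^{\rm top}_{f,x}\subset\mathscr B^{\rm mot}_{f,x}$ follows in any dimension from an Euler characteristic criterion. The other inclusion is harder, because a class in the Grothendieck ring is not determined by its cohomological realizations.

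We replace the Newton algorithm by a simultaneous resolution theorem (Theorem 3.1). Write $\mathscr B^{\rm res}_{f,x}$ for the set of values at which no simultaneous resolution exists. For $d\le4$ and isolated singularities we obtain
$$\mathscr B^{\rm top}_{f,x}=\mathscr B^{\rm mot}_{f,x}=\mathscr B^{\rm res}_{f,x}$$
(Theorem 4.2). This is a special case of Theorem 4.1, which holds for arbitrary $P$ and $Q$ in at most four variables. Theorem 4.4 gives the first equality in every dimension, for isolated singularities of corank at most three. We do not settle the remaining isolated case, $d\ge5$ and corank at least four.

Simultaneous resolutions are known for equisingular pencils of plane curves [LW], for topologically constant families of Gorenstein surface singularities [Lau], and for Newton non-degenerate $\mu$-constant families [LMS]. Topological triviality of $\mu$-constant families was proved by Parusiński for linear deformations [Par], and recently for all surface families in [OAI], using the minimal model program for threefolds and the Bogomolov–Miyaoka–Yau inequality. For $d=3$ and isolated singularities, our equality is close to what [Par] and [Lau] give. These works do not reach general pencils of threefolds or of non-isolated singularities. Our use of cyclic covers is inspired by Viehweg–Zuo [VZ] and Popa–Schnell [PS], and the first half of Proposition 5.3 is in the spirit of Varchenko's theorem on the singularity exponent [Var].

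## 1. Simultaneous resolutions

Let $X$ be an irreducible affine complex variety, and $s,t$ regular functions vanishing at $x\in X$, such that $U=\{s\ne0\}$ is nonempty and smooth. We shrink $X$ around $x$ freely. In particular we assume that $ds$ has no zero on $U$, and that $X$ is closed in an affine open subset $A$ of an affine space having $s,t$ among its coordinates. Let $\Lambda\subset T^*A$ be the closure of the set of covectors, at points $u\in U$, which vanish on $T_uU\cap\ker ds$.

**Definition 1.1.** The triple $(X,s,t)$ satisfies *Thom's condition* at $x$ if $(x,dt)\notin\Lambda$.

**Definition 1.2.** A *simultaneous resolution* at $x$ consists of an étale neighborhood $X'$ of $x$ and a projective morphism $\rho:Y'\to X'$ such that:

- $\rho$ is an isomorphism over $\{s\neq0\}$, and $Y'$ is smooth;
- $E=\rho^{-1}\{s=0\}_{\rm red}$ is a simple normal crossing (snc) divisor;
- $t$ is smooth on $Y'$ and on every intersection of components of $E$.

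**Lemma 1.3.** *Let $j:U\to X$ be the inclusion. If the stalks of the vanishing cycle complex $\phi_t(j_!\mathbb Q_U)$ have Euler characteristic zero at all points near $x$, then Thom's condition holds at $x$.*

*Proof.* Up to shifts, $j_!\mathbb Q_U$ and its vanishing cycles are perverse. A perverse sheaf has stalks in a single degree at general points of its support. Hence $\phi_t(j_!\mathbb Q_U)=0$ near $x$. By [Mas, Theorem 3.4], this means that $(x,dt)$ is not in the characteristic variety of $j_!\mathbb Q_U$. That variety contains $\Lambda\cap\{s=0\}$ by [BMM, Theorem 3.4.2] and duality. ∎

Let $Y$ be a reduced excellent $\mathbb C$-scheme with a function $t$, and $D$ a reduced closed subscheme, possibly empty. We call $(Y,D)$ *trivial along $t$* at a $\mathbb C$-point $y\in\{t=0\}$ if $\widehat{\mathcal O}_{Y,y}$ has a $\mathbb C$-derivation $\xi$ with $\xi t=1$ which preserves the ideal of $D$. By Taylor's formula, $\widehat{\mathcal O}_{Y,y}=R_0[[t]]$ with $R_0=\ker\xi$, and the ideal of $D$ is extended from $R_0$.

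**Lemma 1.4.** (i) *Triviality along $t$ passes to quotients by finite groups fixing $t$ and preserving $D$.*

(ii) *Suppose $(Y,D)$ is trivial along $t$ at all closed points of $\{t=0\}$. Then there is a projective log resolution, an isomorphism over the regular locus of $Y\setminus D$, with the following property: at each closed point of $\{t=0\}$, the function $t$ and the equations of the components of the preimage of $D$ are part of a regular system of parameters.*

*Proof.* For (i), average $\xi$ over the stabilizer of the point. For (ii), apply resolution and then principalization, both functorial for regular morphisms [Tem]. Over $R_0[[t]]$ the result is pulled back from $R_0$. ∎

## 2. Motivic setting

Let $\mathcal M_X$ be the Grothendieck ring of $X$-varieties with $\mathbb L$ inverted, and $\mathcal M^{\hat\mu}_X$ its monodromic version. Put $X_0=\{t=0\}$. Bittner [Bit] and Guibert–Loeser–Merle [GLM, §3] construct an additive nearby cycle morphism $\mathcal S_t:\mathcal M_X\to\mathcal M^{\hat\mu}_{X_0}$. It commutes with proper direct images and smooth pull-backs, and it realizes to the nearby cycle functor. If $t$ is smooth along $X_0$, then $\mathcal S_t[X]=[X_0]$. We set
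$$\Phi_x(\alpha)=\big(\mathcal S_t(\alpha)-\alpha|_{X_0}\big)_x\in\mathcal M^{\hat\mu}_{\mathbb C}.$$

**Lemma 2.1.** *If $Z\to X$ is proper and $Z$ is trivial along $t$ at all closed points of $\{t=0\}$, then $\Phi_x[Z]=0$.*

*Proof.* The singular locus $\Sigma$ of $Z$ is locally pulled back from $R_0$, so Lemma 1.4 applies to $(Z,\Sigma)$. It gives $Z'\to Z$, with $t$ smooth on $Z'$ along $\{t=0\}$, such that the preimage $\Sigma'$ of $\Sigma$ is trivial along $t$. Since $[Z]=[Z']-[\Sigma']+[\Sigma]$, the lemma follows by induction on the dimension. ∎

## 3. Milnor fibers of a rational function at an indeterminacy point

### 3.1. Setting

Fix $c\in\mathbb C$; the value $\infty$ is treated by exchanging $P$ and $Q$. Let $X\subset\mathbb A^d\times\mathbb A^1_t$ be the closure of the graph of $f-c$, and put $s=Q$. Then $U$ is the graph itself. With $H=P-(c+t)Q$ we have
$$\{H=0\}=U\sqcup(I\times\mathbb A^1).\tag{3.1}$$
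We identify $x\in I$ with $(x,0)$. We define $\mathscr B^{\rm res}_{f,x}$ as the set of $c$ for which $(X,s,t)$ has no simultaneous resolution at $x$. If $(x,0)\notin X$, all the fibers considered below are empty, and we put $c\notin\mathscr B^{\rm res}_{f,x}$.

### 3.2. Topological point of view

The value $c$ is *typical* at $x$ if, for all small $\varepsilon$, the map $f:B(x,\varepsilon)\setminus I\to\mathbb P^1$ is a trivial $C^\infty$ fibration over a neighborhood of $c$. The other values form $\mathscr B^{\rm top}_{f,x}$. The Milnor fiber $F_{x,c}$ is the fiber of this map over a value close to $c$.

If $c$ is typical, then $f^{-1}(c)$ contains no critical point near $x$, and $\chi_c(F_{x,c})=0$. Indeed, $F_{x,c}$ is then the product of an interval with the difference of the links of $\{P=cQ\}$ and $I$, and links of complex varieties have Euler characteristic zero. Conversely, if $x$ is an isolated critical point of $P-cQ$ and $\chi_c(F_{x,c})=0$, then $c$ is typical [GZLM, Theorem 3]. We need this converse only for $d\geq5$.

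### 3.3. Motivic point of view

Under the identification $\mathcal M^{\mathbb G_m}_{\mathbb G_m}\simeq\mathcal M^{\hat\mu}_{\mathbb C}$, the motivic Milnor fiber of [Rai, CR] is $S_{f,x,c}=\Phi_x[U]$. Its Euler characteristic is
$$\chi(S_{f,x,c})=\chi\big(\phi_t(j_!\mathbb Q_U)_x\big)=\chi_c(F_{x,c}).\tag{3.2}$$
By (3.1) and Lemma 2.1,
$$S_{f,x,c}=\Phi_x[H=0].\tag{3.3}$$
In particular $S_{f,x,c}=0$ if $x$ is not a critical point of $P-cQ$.

**Theorem 3.1.** *Let $(X,s,t)$ be any triple as in Section 1, with $\dim X\le4$. If Thom's condition holds at $x$, there is a simultaneous resolution at $x$.*

The proof is given in Section 5, and its strategy is as follows. We take a minimal model $(Y,D)$ of $X$ with boundary $\{s=0\}$. Thom's condition yields a differential relation for roots of pluricanonical forms on $Y$. This relation forces the strata of $D$ to have log terminal fibers over $t=0$. When $\dim X\le4$, the only remaining obstacles are finite quotients of two-parameter smoothings of rational double points, and weighted blow-ups remove them.

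## 4. Comparison of bifurcation sets

**Theorem 4.1.** *Let $d\le4$, $x\in I$ and $c\in\mathbb P^1$. The following are equivalent.*

(a) *The value $c$ is typical at every point of $I$ near $x$.*

(b) *The fiber $f^{-1}(c)$ has no critical point near $x$, and $S_{f,x',c}=0$ for all $x'\in I$ near $x$.*

(c) *The fiber $f^{-1}(c)$ has no critical point near $x$, and $\chi_c(F_{x',c})=0$ for all $x'\in I$ near $x$.*

(d) $c\notin\mathscr B^{\rm res}_{f,x}$.

*Proof.* Section 3.2 gives (a)⇒(c), and (3.2) gives (b)⇒(c). Under (c), the hypothesis of Lemma 1.3 holds by (3.2), so Theorem 3.1 gives (d).

Assume (d), and take $\rho:Y'\to X'$ and $E$ as in Definition 1.2. Since $t$ is smooth on $Y'$, the function $f$ has no critical point on $f^{-1}(c)$ near $x$. Over $X'$ we have $[U]=[Y']-[E]$, so Lemma 2.1 gives (b).

For (a), fix $x'\in I$ near $x$, and let $\delta$ be the pull-back to $Y'$ of the squared distance to $x'$ in $\mathbb C^d$. It is real analytic, and proper on $\{t=0\}$ over a small ball. Hence every small $\varepsilon^2>0$ is a regular value of $\delta$ on $Y'\cap\{t=0\}$ and on every stratum of $E\cap\{t=0\}$. Ehresmann's theorem then trivializes $\{\delta\le\varepsilon^2\}$ over a small $t$-disc, preserving $E$ and the boundary. Removing $E$ gives (a). ∎

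**Theorem 4.2.** *Let $d\le4$, and suppose that $x\in I$ is a smooth point or an isolated critical point of $P-cQ$. Then*
$$c\in\mathscr B^{\rm top}_{f,x}\iff c\in\mathscr B^{\rm mot}_{f,x}\iff c\in\mathscr B^{\rm res}_{f,x}.$$
*In particular the three sets are equal if every member of the pencil satisfies this hypothesis.*

*Proof.* The function $P-cQ$ has no critical point $x'\ne x$ near $x$. By (3.2) and (3.3), condition (c) of Theorem 4.1 therefore reduces to $\chi_c(F_{x,c})=0$. This equality holds if $c$ is typical at $x$, and also if $S_{f,x,c}=0$. Now apply Theorem 4.1. ∎

When $d=2$ and $P,Q$ are coprime, the set $I$ is finite, and Theorem 4.1 takes the following form.

**Corollary 4.3.** *For coprime $P,Q$ in two variables,*
$$\mathscr B^{\rm top}_{f,x}=\mathscr B^{\rm mot}_{f,x}\cup\{c: P-cQ\text{ has a multiple component through }x\}.$$

**Theorem 4.4.** *Let $d$ be arbitrary. Suppose that $x\in I$ is an isolated critical point of $P-cQ$ at which the Hessian has corank at most three. Then $c\in\mathscr B^{\rm top}_{f,x}$ if and only if $c\in\mathscr B^{\rm mot}_{f,x}$.*

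*Proof.* We may assume $d\ge5$. If $S_{f,x,c}=0$, then $c$ is typical by (3.2) and Section 3.2.

Suppose that $c$ is typical. By (3.1) and (3.2), Lemma 1.3 applies to the triple $(\mathbb A^{d+1},H,t)$. Thus $dt$ is not a limit at $x$ of multiples of $dH$ taken at points where $H\neq0$.

By the splitting lemma with parameter, étale locally $H=h+q$ on $X'\times\mathbb A^{d-3}$. Here $X'$ is a fourfold on which $t$ is smooth, $h$ is a function on $X'$, and $q$ is a nondegenerate quadratic form. Along $X'\times\{0\}$ we have $dH=dh$, so $(X',h,t)$ satisfies Thom's condition. After a further étale localization, Theorem 3.1 gives a simultaneous resolution $\rho:Y'\to X'$.

Put $C=\{q=0\}$. Since $\rho$ is an isomorphism over $\{h\ne0\}$,
$$[h+q=0]=[h\circ\rho+q=0]+[X'\times C]-[Y'\times C].$$
The three varieties on the right are trivial along $t$. For the first one, note that where $h\circ\rho$ vanishes it is a monomial in formal coordinates complementary to $t$, and that elsewhere $dq\neq0$. Lemma 2.1 and (3.3) give $S_{f,x,c}=0$. ∎

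**Example 4.5.** Condition (b) of Theorem 4.1 cannot be reduced to $S_{f,x,c}=0$.

For $f=x_1^2/x_2$, the value $0$ is atypical at the origin because its fiber is critical, but $S_{f,0,0}=0$ by [CR, §5.4]. So the condition on critical points is needed.

For $f=(x_2^2x_3-x_1^3)/(x_1x_3^2)$, the fiber $f^{-1}(0)$ has no critical point. After blowing up the origin, $U$ is the complement of the zero section in a line bundle, and $f$ is pulled back from the base. Compatibility with smooth pull-back gives $S_{f,0,0}=0$. However, the local fibers of $f$ are homotopy equivalent to circle bundles over $\mathbb C^*$ for the value $0$, and over a twice punctured elliptic curve for nearby values. So $0$ is atypical at the origin, and the nearby points $x'$ are needed too.

## 5. Proof of Theorem 3.1

Put $n=\dim X$. The assumption $n\le4$ is first used at the end of Section 5.4. We use the terminology of [KM] for singularities of pairs.

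### 5.1. A minimal model and its cyclic covers

By Thom's condition, there is a function $p$ on $T^*A$ which vanishes on $\Lambda$ but not at $(x,dt)$. We may take it homogeneous of degree $r\ge1$ in the covector and independent of its $ds$-component. After shrinking $A$ and dividing, we have $p(\cdot,dt)=1$. In particular $(s,t)$ is a submersion on $U$.

Take a log resolution of $(X,\{s=0\})$ which is an isomorphism over $U$, with reduced boundary $D$, and run a $(K+D)$-minimal model program over $X$. This is also a program for the klt pair with boundary $D-\epsilon\operatorname{div}(s)$, for $\epsilon>0$ small. By [BCHM] and the basepoint-free theorem, it ends with a projective morphism $Y\to X$ such that:

- $Y\to X$ is an isomorphism over $U$, and $D=\{s=0\}_{\rm red}$;
- $Y$ is $\mathbb Q$-factorial and klt, and $(Y,D)$ is dlt;
- $m(K_Y+D)$ is Cartier and globally generated for some $m\ge1$.

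Put $T=\operatorname{div}_Y(t)$. Embed $Y$ in $B=A\times\mathbb P^e$, and let $\mathrm{pr}:B\to A$ be the projection.

Let $\sigma$ be a section of $m(K_Y+D)$ whose divisor $G$ is smooth on $U$, and let $\ell\ge1$. Normalize $Y$ in the field obtained by adjoining $s^{1/\ell}$ and $\sigma^{1/m}$. The result is smooth over $U$. Resolve it without changing it over $U$, and call the outcome $\nu:Z\to B$. Consider the rational top form
$$\omega=s^{1/\ell}\sigma^{1/m}$$
on $Z$. All log canonical centers of $(Y,D)$ lie in $\{s=0\}$. So $|\omega|^2$ is locally integrable, and $\omega$ is regular on $Z$.

### 5.2. The $V$-filtration

We use right $\mathcal D$-modules, and consider the polarizable Hodge modules
$$N=\mathcal H^0\nu_+\omega_Z\ \text{ on }B,\qquad M=\mathcal H^0\mathrm{pr}_+N\ \text{ on }A.$$
Their Hodge filtrations are indexed so that $F_{-1}N=0$ and $F_0N=\nu_*\omega_Z$. Then $\omega$ is a section of $F_0N$ and of $F_0M$. The filtration $V^\beta$ along $t$ is decreasing, with $t\partial_t+\beta$ nilpotent on $\mathrm{gr}^\beta$. We write $V_s$ for the filtration along $s$. The following facts hold for either function.

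- **(V1)** Multiplication by $t$ is a filtered isomorphism $V^\beta\to V^{\beta+1}$ for $\beta>0$. For $\beta<1$, the map $\partial_t:F_i\mathrm{gr}^\beta\to F_{i+1}\mathrm{gr}^{\beta-1}$ is bijective for all $i$ [Sai, 3.2.1].
- **(V2)** Projective direct images are strict for $(F,V)$, and their cohomology modules commute with $(\mathrm{gr}^\beta,F)$ [Sai, 3.3.17 and 5.3.1].
- **(V3)** For $b\ge0$, a local section $\alpha$ of $F_0N$ lies in $V^{>b}$ if and only if $|t|^{-2b}|\alpha|^2$ is locally integrable. This is [BS, Theorem 0.1] on $Z$, combined with (V2).

**Lemma 5.1.** *There is an operator $L=\partial_t^r+\sum_{i<r}\partial_t^iL_i$ on $A$, where the $L_i$ involve neither $\partial_t$ nor $\partial_s$, such that $\omega L\in F_{r-1}M$.*

*Proof.* Take $L$ of order $r$ with symbol $p$. Over $\{s\neq0\}$, the module $M$ is the direct image under a finite map from a smooth variety, so it has no nonzero section supported on $G$. Hence, for a vector field $\xi$ tangent to $U$, the section $-\omega\xi$ is the Lie derivative of $\omega$.

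Locally $\omega=g^{1/m}\mathrm{vol}$, where $\mathrm{vol}$ is a volume form on $U$ and $g$ is a coordinate or a unit. The Lie derivative is a holomorphic multiple of $g^{1/m-1}\mathrm{vol}$, which is regular on $Z$. So $\omega\xi\in F_0M$.

Over $\{s\ne0\}$, the ideal of $\Lambda$ is generated by the ideal of $U$ and by symbols of vector fields tangent to $U$. It therefore kills the class of $\omega$ in $\mathrm{gr}^FM$. It follows that $\omega Ls^i\in F_{r-1}M$ for large $i$.

By (V3), $\omega\in V_s^{>0}M$. Since $L$ does not involve $\partial_s$, also $\omega L\in V_s^{>0}M$. Now (V1) for $s$ allows us to cancel $s^i$. ∎

**Lemma 5.2.** *Let $j\in\{0,1\}$. If $F_{j-1}N\subset V^1N$, then $\omega\partial_t^j\in V^1N$.*

*Proof.* Suppose that $u=\omega\partial_t^j$ lies in $V^\beta N$ but not in $V^{>\beta}N$, with $\beta<1$. Its class $\bar u$ is a nonzero global section of $F_j\mathrm{gr}^\beta N$, while $F_{j-1}\mathrm{gr}^\beta N=0$ by hypothesis. In the relative Spencer complex which computes $\mathrm{pr}_+\mathrm{gr}^\beta N$, the step $F_{j-1}$ is therefore zero, and the step $F_j$ is the single sheaf $F_j\mathrm{gr}^\beta N$ in degree zero. By (V2), $F_{j-1}\mathrm{gr}^\beta M=0$ and $\bar u$ remains nonzero in $\mathrm{gr}^\beta M$.

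For $i<r$ we have $\omega\partial_t^i\in V^{>\beta-r+j}M$; when $j=1$ and $i=0$, this uses $\omega\in V^1N$. The $L_i$ preserve $V$. Thus $\bar u\partial_t^{r-j}$ is the class of $\omega L$, and it lies in $F_{r-1}\mathrm{gr}^{\beta-r+j}M$. By (V1), $\bar u\in F_{j-1}\mathrm{gr}^\beta M=0$, a contradiction. ∎

**Proposition 5.3.** *The pair $(Y,D+T)$ is log canonical. If $\sigma$ is general, then $\omega$ and $\omega\partial_t$ lie in $V^1N$ for every $\ell$.*

*Proof.* Lemma 5.2 with $j=0$ shows that $|t|^{-2b}|\omega|^2$ is locally integrable for all $b<1$. Let $v$ be a divisorial valuation, with log discrepancy $a(v)$ for $(Y,D)$. Choose $\sigma$ not vanishing identically on its center. Then
$$a(v)+v(s)/\ell>b\,v(t).$$
Letting $\ell\to\infty$ and $b\to1$ proves log canonicity.

For general $\sigma$, the pair $(Y,D+T+G)$ is then log canonical by Bertini's theorem. Let $\alpha$ be a local section of $\nu_*\omega_Z$ which is an eigenvector for the abelian Galois group of the cover. The power $\alpha^{\otimes m\ell}$ descends to $Y$; write its divisor as $-m\ell\Delta$.

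The coefficients of $\Delta$ are less than $1$, since $|\alpha|^2$ is integrable. They are integers outside $D+G$, where the cover is unramified. So $\Delta\le(1-\frac1{m\ell})(D+G)$. For $b<1$ we get $\Delta+bT\le b'(D+G+T)$ with $b'<1$, and this last boundary is klt. By (V3), $F_0N\subset V^1N$. Lemma 5.2 with $j=1$ concludes. ∎

### 5.3. Poles of an integral in two variables

Fix $y\in D\cap T$, lying on exactly $k$ components $D_1,\dots,D_k$ of $D$. Fix a general $\sigma$, so that $y\notin G$. Let $\psi\ge0$ be a test function on $B$, positive at $y$, whose support is small and avoids $G$ and the other components of $D$. For $\varepsilon,\eta$ of positive real part, put
$$\zeta(\varepsilon,\eta)=\int_U\psi\,|s|^{2\varepsilon}|t|^{2\eta-2}|\sigma|^{2/m}.$$

**Lemma 5.4.** *As $\lambda\to0^+$, we have $\zeta(\lambda,\lambda)=O(\lambda^{-k-1})$.*

*Proof.* We first show that, for each $\ell$, the function $\eta\,\zeta(1/\ell,\eta)$ extends holomorphically to $\operatorname{Re}\eta>-1/2$.

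Put $\theta=t\partial_t$ and work in an affine chart of $B$ around $y$. By Proposition 5.3, $\omega(\theta+1)=\omega\partial_tt\in V^2N$. The filtration $V$ induces a good filtration on the submodule $\omega\mathcal D$. Hence $\omega\mathcal D\cap V^iN\subset\omega\,t\,V^0\mathcal D$ for large $i$, where $V^0\mathcal D$ is the ring of operators preserving the powers of $(t)$. This gives a relation
$$\omega\,b(\theta)=\omega\,tL',\qquad b(\theta)=(\theta+1)\prod_i(\theta+\beta_i),\quad\beta_i\ge2,\quad L'\in V^0\mathcal D .$$

The map $\alpha\mapsto\alpha\wedge\bar\omega$, from $\omega_Z$ to currents of top degree, is $\mathcal D_Z$-linear. Taking direct images and integrating along $\nu$ gives a $\mathcal D_B$-linear map from $N$ to currents on $B$. So the measure $|\omega|^2$ satisfies the same relation. Pairing it with $\psi|t|^{2\eta-2}$, for $\operatorname{Re}\eta$ large, gives
$$b(\eta-1)\,\zeta(1/\ell,\eta)=\int\psi_\eta\,t\,|t|^{2\eta-2}|\omega|^2,$$
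where $\psi_\eta$ is a polynomial in $\eta$ whose coefficients are test functions. The right side is holomorphic for $\operatorname{Re}\eta>-1/2$. In this half-plane the only zero of $b(\eta-1)$ is a simple zero at $0$. This proves the claim.

Now compute $\zeta$ on a log resolution of $(Y,D+T)$ which is an isomorphism over the snc locus of this pair [Kol, Theorem 10.45]. It extends meromorphically to $\mathbb C^2$. Near the origin it is a holomorphic function divided by a product of linear forms $v(s)\varepsilon+v(t)\eta$, attached to the divisors $v$ of log discrepancy zero.

A line with $v(s)v(t)\neq0$ meets the lines $\varepsilon=1/\ell$ in points which accumulate at the origin. By the claim, the corresponding factors cancel. For the same reason, $\eta$ remains at most once in the denominator. Thus $\varepsilon^i\eta\,\zeta$ is holomorphic near the origin for some $i$.

It remains to bound $i$. Since $(Y,D+T)$ is log canonical, $T$ contains no log canonical center of $(Y,D)$. Our resolution is therefore an isomorphism over the generic points of these centers. Consequently, over the support of $\psi$, its only divisors with log discrepancy zero and $v(t)=0$ are the $D_i$. This gives $\zeta(\varepsilon,\eta)=O(\varepsilon^{-k})$ for each fixed small $\eta>0$, so we can take $i=k$. ∎

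### 5.4. Local structure along the boundary

Take a finite Galois cover $\widetilde Y$ of a Zariski neighborhood of $y$, étale in codimension one, on which $K_Y$ and the $D_i$ become Cartier. By purity it is étale over the smooth locus. Let $\tilde y$ be a point above $y$, and $\Gamma$ its stabilizer.

The pair $(\widetilde Y,\widetilde D)$ is dlt, and $\widetilde Y$ is Gorenstein. The preimage of each $D_i$ is plt, hence normal; let $z_i$ be its equation at $\tilde y$. By [Kol, Theorem 4.16], the complete intersection
$$W=\{z_1=\dots=z_k=0\}$$
is a normal log canonical center near $\tilde y$. The function $t$ does not vanish identically on $W$. Put $W_0=W\cap\{t=0\}$.

**Proposition 5.5.** *The scheme $W_0$ is normal and Gorenstein, with canonical singularities at $\tilde y$.*

*Proof.* Take a log resolution of $(\widetilde Y,\widetilde D+\widetilde T)$ which is an isomorphism over the generic point of $W$, with crepant boundary $\Delta'$. At most $k+1$ components of $\Delta'$ of coefficient one pass through any point above $\tilde y$. Otherwise the integral $\zeta(\lambda,\lambda)$ would be bounded below by a positive multiple of $\lambda^{-k-2}$, contrary to Lemma 5.4.

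The strict transform $W'$ of $W$ already lies in $k$ such components. By adjunction, the remaining components of $\Delta'$ cut out on $W'$ the crepant boundary of $(W,W_0)$. Its components of coefficient one are therefore disjoint near the fiber over $\tilde y$. By the connectedness theorem [KM, Theorem 5.48], there is only one of them, the strict transform of $W_0$.

Thus $(W,W_0)$ is plt at $\tilde y$, and $W_0$ is normal and klt [KM, 5.50–5.51]. It is also Gorenstein, hence canonical. ∎

If $W_0$ is smooth at $\tilde y$, then $\widetilde Y$ is smooth there and $z_1,\dots,z_k,t$ are part of a coordinate system. So $(Y,D)$ is trivial along $t$ at $y$, by Lemma 1.4.

Since $\dim W_0=n-k-1\le2$, the only other possibility is that $n=4$, $k=1$, and $W_0$ has a rational double point at $\tilde y$. As such points are isolated in $W_0$, the pair $(Y,D)$ is trivial along $t$ at all but finitely many points of $T$. At one of the remaining points, multiply $z_1$ by a formal unit to obtain $w$ with $s=w^i$. Then $\Gamma$ multiplies $w$ by a character, and $(w,t)$ is a submersion where $w\ne0$.

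### 5.5. Rational double points

Call a point *of type $\mu\geq1$* if its complete local ring is $R^\Gamma$, with boundary $\{w=0\}$, where:

- $R$ is complete local and flat over $\mathbb C[[w,t]]$, with no critical point on $\{w\ne0\}$;
- $R/(w,t)$ is a rational double point of Milnor number $\mu$;
- $\Gamma$ is a finite group which fixes $t$ and multiplies $w$ by a character.

The remaining points of Section 5.4 are of this kind.

**Lemma 5.6.** *At a point of type $\mu$, there is a blow-up of $\operatorname{Spec}R^\Gamma$ whose center is supported in the boundary and finite over $\mathbb C[[t]]$, and whose closed points are all trivial along $t$, except finitely many of type less than $\mu$.*

*Proof.* Write $R/(w,t)$ as the quotient of a smooth surface germ by a finite subgroup of $\mathrm{SL}_2$. The lifts of the elements of $\Gamma$ to this germ form a finite group, which we linearize. Then
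$$R/(w,t)=\mathbb C[[u_1,u_2,u_3]]/(g),$$
where $g$ is weighted homogeneous for weights $q_1,q_2,q_3$, and $\Gamma$ acts linearly on the $u_i$, preserving the weights.

Choose a homogeneous basis $(g_j)$ of a $\Gamma$-stable graded complement of the Jacobian ideal. The order-by-order proof of versality, averaged over $\Gamma$ (see [Rim]), gives
$$R=\mathbb C[[u,w,t]]\Big/\Big(g+\sum_ja_j(w,t)\,g_j\Big),\qquad a_j(0,0)=0,$$
with $\Gamma$ still acting linearly on $u$. Put $e_j=\deg g-\deg g_j>0$.

By the theorem of Brieskorn and Slodowy [Slo], the versal base is the quotient $\mathfrak h/\mathcal W$ of a Cartan algebra by its Weyl group. This identification is homogeneous when $\mathfrak h$ has weight $2$ and the coordinates of the base have weights $e_j$. The singularities of the fiber over the image of $\gamma\in\mathfrak h$ are the rational double points given by the system of roots vanishing at $\gamma$.

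The map $a=(a_j)$ avoids the discriminant where $w\ne0$. By Abhyankar's lemma, after extracting a root of $w$ it lifts to $\gamma\in\mathfrak h(\mathbb C[[w,t]])$. Extracting this root replaces $\Gamma$ by a finite extension and does not change $R^\Gamma$.

The product of the roots evaluated at $\gamma$ is a unit times a power of $w$, so the same holds for each root. After extracting one more square root, we have $\gamma=w^{2b}\gamma'$ with $b\geq1$ an integer and $\gamma'(0,0)\ne0$. Consequently
$$a_j=w^{be_j}a'_j,\qquad a'(0,0)\neq0 .$$

Make the weighted blow-up of $(u_1,u_2,u_3,w)$ with weights $(bq_1,bq_2,bq_3,1)$. It is $\Gamma$-equivariant. Its quotient by $\Gamma$ is the blow-up of the ideal of invariants of weight at least some sufficiently divisible integer. This center has the required properties.

In the $w$-chart, the equation becomes
$$g(u')+\sum_ja'_j(w,t)\,g_j(u')=0 .$$
This family has no critical point where $w\neq0$. Since $\gamma'(0,0)\ne0$, its closed fiber has finitely many singular points, all rational double points of Milnor number less than $\mu$. Their images in the quotient are of smaller type. At the other closed points $(w,t)$ is a submersion, and Lemma 1.4(i) applies.

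The $u_i$-chart is a cyclic quotient of the hypersurface obtained by putting $u_h=v^{bq_h}u'_h$ for all $h$, with $u_i'=1$, and $w=vw'$. Its equation is
$$g(u')+\sum_jw'^{\,be_j}a'_j(vw',t)\,g_j(u')=0 .$$
The closed points outside the $w$-chart have $v=w'=t=0$. The curve $\{g(u')=0,\ u'_i=1\}$ is smooth. So at these points the hypersurface is smooth, $v,w',t$ are part of a coordinate system, and the boundary is $vw'=0$. Lemma 1.4(i), applied to the cyclic group and then to $\Gamma$, concludes. ∎

### 5.6. End of the proof

Base change $Y$ along $S=\operatorname{Spec}\mathbb C[[t]]\to\mathbb A^1$. This does not change the complete local rings at the closed points of $T$. The center in Lemma 5.6 is finite over $S$, so it defines a closed subscheme of $Y_S$, which meets the special fiber only at the given point. The same remark applies on the successive blow-ups.

By induction on the type, finitely many blow-ups with centers in the boundary make the pair trivial along $t$ at every closed point of the special fiber. Lemma 1.4(ii) then gives a projective morphism $Y'\to X_S$, an isomorphism over $U_S$. Along the special fiber, $Y'$ is smooth over $S$ with relative snc boundary. By properness, this holds over an open neighborhood of $x$ in $X_S$.

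These data and properties descend to a finitely generated $\mathbb C[t]$-subalgebra $\mathcal A\subset\mathbb C[[t]]$. By Artin approximation [Art], there is a $\mathbb C[t]$-homomorphism from $\mathcal A$ to the ring of an étale neighborhood of $0\in\mathbb A^1$ which agrees modulo $t$ with the inclusion. Pulling back along it gives a simultaneous resolution at $x$. ∎
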